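\documentclass[journal=jctcce,manuscript=article]{achemso}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[title]{appendix}
\SectionNumbersOn

\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sd}[1]{\vec{\sigma}\cdot\vec{\mathbf{#1}}}

\title{The principal axis system of the EPR tensors beyond the weak spin--orbit
limit: a closed-form construction and the sharp limit of its unambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The principal axes of the electron paramagnetic resonance (EPR) tensors are
known to be unambiguous when the Zeeman Hamiltonian is linear in the fictitious
spin. Above triplet multiplicity this linearity is an approximation. Without it
the fictitious spin operators, and hence the tensors, depend on the choice of
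basis. In this work we remove the assumption of linearity. For any fictitious
spin $S\ge 3/2$ and any zero-field splitting we construct the spin operators in
closed form, without selecting a quantization axis. They depend analytically on
the Zeeman matrices and respect time reversal and every spatial symmetry. We
prove that the construction succeeds whenever the deviation from linearity,
measured by an operator norm, is smaller than $\min(S,\sqrt{2S})$. This
threshold is optimal for every $S$: at the threshold there is a multiplet for
which no unambiguous definition of any kind exists. We also show that all
fictitious spins that fit a multiplet within the threshold give the same sign
of the determinant of the g-tensor.
\end{abstract}

\section{Notation}
\label{sec:notation}

Hartree atomic units are used, with $c$ the speed of light. Repeated Cartesian
indices $u,v,w$ are summed unless stated otherwise. The multiplicity is
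$m=2S+1\ge4$, and $\mb{S}_u$ are the standard $m\times m$ spin matrices, for which
\begin{equation}
  \Tr(\mb{S}_u\mb{S}_v)=\nu\,\delta_{uv},\qquad \nu=\tfrac13\, m S(S+1).
\end{equation}
The standard time-reversal operator is the antilinear map
$\mc{K}_S|S,M\rangle=(-1)^{S-M}|S,-M\rangle$. The largest singular value of a
matrix is denoted by $\|\cdot\|$ and the Frobenius norm by $\|\cdot\|_\mr{F}$.
For three $m\times m$ matrices we write $\sd{X}=\sigma_u\otimes\mb{X}_u$, where
$\sigma_u$ are the Pauli matrices. An $m\times m$ matrix applied to
$\mathbb{C}^2\otimes\mathbb{C}^m$ acts on the second factor. A product vector
is a nonzero vector of the form $\xi\otimes\phi$.

\section{Introduction}
\label{sec:introduction}

Our aim is to determine how far a multiplet may depart from the linear
effective spin Hamiltonian before its principal axis system becomes ambiguous.
We consider $m$ orthonormal wavefunctions, obtained at any level of theory, and
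write the Zeeman Hamiltonian projected onto them as
\begin{equation}
  \mb{H}^Z=\frac{1}{2c}B_u\mb{Z}_u .
\end{equation}
We call the triple of Hermitian matrices $\mb{Z}_u$ a multiplet, and we assume
the following:
\begin{enumerate}
  \item The span of the wavefunctions is invariant under time reversal
  $\mc{K}$, and $\mc{K}\mb{Z}_u\mc{K}^{-1}=-\mb{Z}_u$.
  \item The matrices $\mb{Z}_u$ are linearly independent, {\it i.e.} there is
  no field direction for which $\mb{H}^Z$ vanishes.
\end{enumerate}
Nothing is assumed about the zero-field splitting (ZFS) or the spatial symmetry.

A fictitious spin is a triple $\mb{F}_u=\mb{U}\mb{S}_u\mb{U}^\dagger$ with
$\mb{U}$ unitary. Its real span $\mc{L}$ is the fictitious spin space. Each
choice of $\vec{\mb{F}}$ gives an exact expansion
\begin{equation}
  \label{eq:g}
  \mb{Z}_u=g_{uv}\mb{F}_v+(\text{tensor operators of other ranks}),
  \qquad g_{uv}=\nu^{-1}\Tr(\mb{Z}_u\mb{F}_v).
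\end{equation}
Komorovsky\cite{Komorovsky} treated linear multiplets, in which only the first
term is present. He showed that $\mb{g}$ is diagonalized by one rotation in real
space and one within $\mc{L}$, and that the quantities unaffected by these
rotations are the eigenvalues of $\mb{g}\mb{g}^\mathsf{T}$ and the sign of
$\det\mb{g}$. For Kramers doublets see also ref~\citenum{Alonso}. When
$m\ge4$, linearity requires weak spin--orbit coupling. Outside that limit there
is a continuum of spaces $\mc{L}$ compatible with time reversal, and they give
different g-values and axes.

One therefore needs a rule that selects $\mc{L}$. We call a rule unambiguous if
its result depends neither on the initial basis nor on the axes to which the
field is referred:
\begin{equation}
  \label{eq:rule}
  \mb{Z}'_u=O_{uv}\mb{V}\mb{Z}_v\mb{V}^\dagger,\quad
  \mb{O}\in\mr{O}(3),\ \mb{V}\in\mr{U}(m)
  \quad\Rightarrow\quad
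  \mc{L}'=\mb{V}\mc{L}\mb{V}^\dagger .
\end{equation}
A useful rule should also be continuous, and for a linear multiplet it should
return the span of the matrices $\mb{Z}_u$.

The closest earlier work is that of Chibotaru and
co-workers,\cite{CU,Chibotaru} who formulated the requirements of time-reversal
symmetry, point-group symmetry and adiabatic connection to a true angular
momentum. For cubic systems these requirements have been turned into explicit
constructions.\cite{Gamma8,Iwahara} Without symmetry, the working prescription
takes the fictitious spin states to be the eigenvectors of one Zeeman matrix,
usually the one along the main magnetic axis.\cite{CU,Chiang} This prescription
has no continuous extension to any neighborhood, however small, of an isotropic
linear multiplet (Appendix~\ref{app:axis}). We give a rule that meets all the
requirements on an explicit domain, and we prove that the radius of this domain
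cannot be increased by any rule.

Several ingredients are borrowed. The matrix $\mb{G}$ in eq~\eqref{eq:X} is the
one used in ref~\citenum{CU} to define the main magnetic axes. The sign in
eq~\eqref{eq:s} is a variant of the Bott index of almost commuting
matrices.\cite{Hastings} Subspaces without product vectors are studied in
ref~\citenum{Parthasarathy}, and Appendix~\ref{app:pencil} is a special case of
Kronecker's theory of matrix pencils.\cite{Gantmacher} The estimate in
Appendix~\ref{app:radius} follows the idea of the $\sin2\theta$ theorem of Davis
and Kahan,\cite{Davis} and the last step of the construction is L\"owdin
orthogonalization.\cite{Lowdin}

\section{Construction of the fictitious spin operators}
\label{sec:construction}

We first remove the size and the anisotropy of the magnetic moment,
\begin{equation}
  \label{eq:X}
  G_{uv}=\nu^{-1}\Tr(\mb{Z}_u\mb{Z}_v),\qquad
  \mb{X}_u=\big(G^{-1/2}\big)_{uv}\mb{Z}_v,\qquad
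  \Tr(\mb{X}_u\mb{X}_v)=\nu\,\delta_{uv}.
\end{equation}
The matrix $\mb{G}$ is positive definite by assumption 2. For a trial
fictitious spin $\vec{\mb{F}}$ and a trial sign $t=\pm1$ we define the residual
and two measures of its size,
\begin{equation}
  \label{eq:R}
  \mb{R}_u=t\mb{X}_u-\mb{F}_u,\qquad
  \varepsilon=\|\sd{R}\|,\qquad
  \rho^2=\Tr(\mb{R}_u\mb{R}_u).
\end{equation}
Thus $\varepsilon$ is the largest absolute energy of the residual coupled to an
auxiliary spin one-half, and $\rho$ is the usual least-squares error. Taking
expectation values in product vectors, and using $\Tr(\sd{R})^2=2\rho^2$, one
finds for every unit vector $\vec n$
\begin{equation}
  \label{eq:norms}
  \|\vec n\cdot\vec{\mb{R}}\|\le\varepsilon,\qquad \rho^2\le m\varepsilon^2 .
\end{equation}
The nonlinearity of the multiplet is
\begin{equation}
  \eta=\min_{t,\,\vec{\mb{F}}}\ \varepsilon .
\end{equation}
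Any trial gives an upper bound on $\eta$, and the construction below does not
require the minimization. An invertible real linear transformation of
$\vec{\mb{Z}}$ changes $\vec{\mb{X}}$ only by an orthogonal matrix, so it leaves
$\eta$ unchanged. It follows that $\eta=0$ precisely for linear multiplets,
whatever their anisotropy.

To relate $\eta$ to eq~\eqref{eq:g}, write
$\mb{Z}_u=g_{uv}(\mb{F}_v+\mb{R}'_v)$ with $\Tr(\mb{R}'_u\mb{F}_v)=0$, and let
$\varepsilon'=\|\sigma_u\otimes\mb{R}'_u\|$. The triple
$\mb{F}_u+\mb{R}'_u$ is normalized by $(\mb{1}+\mb{\Gamma})^{-1/2}$, where
$\Gamma_{uv}=\nu^{-1}\Tr(\mb{R}'_u\mb{R}'_v)$. We have
$0\le\mb{1}-(\mb{1}+\mb{\Gamma})^{-1/2}\le\mb{\Gamma}/2$. Summing over the
eigenvectors of $\mb{\Gamma}$ and applying eq~\eqref{eq:norms} gives
\begin{equation}
  \eta\le\varepsilon'+\tfrac12(S+\varepsilon')\Tr\mb{\Gamma}
  \le\varepsilon'+\frac{3(S+\varepsilon')}{2S(S+1)}\,\varepsilon'^{\,2}.
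\end{equation}

The construction is suggested by the linear case. By the addition of angular
momenta, $\sd{S}$ has the eigenvalue $S$ with multiplicity $m+1$ and the
eigenvalue $-(S+1)$ with multiplicity $m-1$. The projector onto the upper level is
\begin{equation}
  \label{eq:P}
  \mb{P}=m^{-1}\big(\sd{S}+S+1\big).
\end{equation}
Its range is spanned by the vectors $\xi\otimes\chi(\xi)$, where
$\xi\in\mathbb{C}^2$ and $\chi$ is the spin coherent state
\begin{equation}
  \label{eq:chi}
  \chi_M(\xi)=\binom{2S}{S+M}^{1/2}\xi_1^{S+M}\xi_2^{S-M}.
\end{equation}
The coherent states can thus be recognized by the orthogonality of
$\xi\otimes\chi(\xi)$ to the lower level. We use this property, which singles
out no axis, as a definition in the general case.

Let $\lambda_1\le\dots\le\lambda_{2m}$ be the eigenvalues of $\sd{X}$, and put
\begin{equation}
  \label{eq:s}
  s=\operatorname{sign}(\lambda_m+\lambda_{m+1}),\qquad \mb{A}=s\,\sd{X}.
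\end{equation}
We call the multiplet regular if three conditions hold: $s\ne0$; the lowest
$m-1$ eigenvalues of $\mb{A}$ are separated from the others by a gap; and the
span $\mc{N}$ of their eigenvectors contains no product vector.

For a regular multiplet choose any basis $w_1,\dots,w_{m-1}$ of $\mc{N}$. With
$e_k$ the standard basis of $\mathbb{C}^m$, form the $(m-1)\times m$ matrix
$\mb{Y}(\xi)$ and its signed minors,
\begin{equation}
  \label{eq:minors}
  Y_{jk}(\xi)=\langle w_j|\xi\otimes e_k\rangle,\qquad
  \psi_k(\xi)=(-1)^k\det\mb{Y}^{(k)}(\xi),
\end{equation}
where $\mb{Y}^{(k)}$ lacks the $k$th column. The minors are homogeneous
polynomials of degree $2S$. Comparison of coefficients therefore defines an
$m\times m$ matrix $\mb{T}$ through
\begin{equation}
  \label{eq:T}
  \psi(\xi)=\mb{T}\chi(\xi).
\end{equation}
By Appendix~\ref{app:pencil}, $\mb{T}$ is invertible and is determined by
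$\mc{N}$ up to a scalar factor. Symmetric orthogonalization of its columns gives
the canonical basis and the canonical fictitious spin,
\begin{equation}
  \label{eq:U}
  \mb{U}=\mb{T}\big(\mb{T}^\dagger\mb{T}\big)^{-1/2},\qquad
  \mb{F}^\mr{c}_u=\mb{U}\mb{S}_u\mb{U}^\dagger .
\end{equation}
The scalar factor survives only as an overall phase of $\mb{U}$, and it cancels
in $\mb{F}^\mr{c}_u$.

\section{Principal axes of the EPR tensors}
\label{sec:principal}

The main result is expressed in terms of the threshold
\begin{equation}
  r_S=\min\big(S,\sqrt{2S}\,\big)=
  \begin{cases} 3/2, & S=3/2,\\ \sqrt{2S}, & S\ge2.\end{cases}
\end{equation}

\noindent{\bf Theorem:} For every $S\ge3/2$ the following statements hold.
\begin{enumerate}
  \item[(a)] Every multiplet with $\eta<r_S$ is regular. So is every multiplet
  that admits a trial with $\rho<\min(S,\sqrt{4S-2}\,)$.
  \item[(b)] The regular multiplets form an open set, on which
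  $\mb{F}^\mr{c}_u$ is a real-analytic function of $\vec{\mb{Z}}$ and is
  time-reversal antisymmetric. Under the transformation in eq~\eqref{eq:rule},
  \begin{equation}
    \label{eq:cov}
    s'=s\det\mb{O},\qquad
    \mb{F}^{\mr{c}\,\prime}_u=(\det\mb{O})\,O_{uv}\mb{V}\mb{F}^\mr{c}_v\mb{V}^\dagger ,
  \end{equation}
  so the rule is unambiguous. For a linear multiplet
  $\mb{F}^\mr{c}_u=s\mb{X}_u$ and $\mb{g}=s\mb{G}^{1/2}$.
  \item[(c)] The g-tensor of every trial with $\varepsilon<r_S$ satisfies
  $\operatorname{sign}\det\mb{g}=s$.
  \item[(d)] There is a multiplet with $\eta=r_S$ to which no unambiguous rule,
  continuous or not, can assign a fictitious spin space.
\end{enumerate}

\noindent{\bf Proof:} The four parts are proved in
Appendices~\ref{app:radius}, \ref{app:cov}, \ref{app:sign}
and~\ref{app:sharp}, respectively. QED.

Let $\mb{g}$ now be given by eq~\eqref{eq:g} with the canonical spin. By
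eq~\eqref{eq:cov} it is invariant under all changes of basis in U$(m)$, and a
proper rotation takes it to $\mb{O}\mb{g}\mb{O}^\mathsf{T}$. As in
ref~\citenum{Komorovsky}, two proper rotations bring it to diagonal form,
\begin{equation}
  \label{eq:svd}
  \mb{O}_\mr{r}^\mathsf{T}\,\mb{g}\,\mb{O}_\mr{f}=\mr{diag}(g_1,g_2,g_3),
\end{equation}
with all nonzero $g_i$ of one sign. The columns of $\mb{O}_\mr{r}$ are the
principal axes in real space. The operators $(O_\mr{f})_{vi}\mb{F}^\mr{c}_v$ are
the principal axes in the fictitious spin space. Up to signs,
eq~\eqref{eq:svd} is a singular value decomposition. If the values $|g_i|$ are
distinct, both sets of axes are therefore unique apart from their order and
sense.

The hyperfine coupling tensor $\mb{a}$ follows from eq~\eqref{eq:g} with the
projected hyperfine operators in place of $\mb{Z}_u$ and the same
$\mb{F}^\mr{c}_v$. Its principal axes, and their orientation relative to those
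of $\mb{g}$, are unambiguous in the same sense. The expansion of the field-free
Hamiltonian and of $\mb{Z}_u$ in tensor operators built from
$\mb{F}^\mr{c}_v$ likewise fixes the ZFS and Zeeman parameters of all ranks.

Symmetry adaptation is automatic. Suppose that a point-group operation is
represented by $\mb{V}$, so that $\mb{Z}'_u=\mb{Z}_u$ in eq~\eqref{eq:rule} for
a proper rotation $\mb{O}$. Equation~\eqref{eq:Ucov} then shows that
$\mb{U}^\dagger\mb{V}\mb{U}$ is the spin-$S$ rotation matrix of $\mb{O}$ up to a
phase. Hence every multiplet with $\eta<r_S$ transforms, up to phases, as a
true spin $S$ under its point group.

Part (c) concerns a question that the theory of ref~\citenum{Komorovsky} leaves
undecided, namely whether the additional changes of basis available for $m>2$
can alter the sign of $\det\mb{g}$. For linear multiplets the answer is
contained in the commutator criterion of Chibotaru and Ungur,\cite{Sign} whose
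trace form is
\begin{equation}
  \label{eq:comm}
  -i\Tr\big([\mb{Z}_1,\mb{Z}_2]\mb{Z}_3\big)=\nu\det\mb{g}.
\end{equation}
Part (c) answers it for nonlinear multiplets as well. There the left-hand side
of eq~\eqref{eq:comm} can have the opposite sign, as we show in
section~\ref{sec:limit}.

The canonical spin is one definite rule, and we do not claim that it is the only
one with the properties in part (b). Appendix~\ref{app:accuracy} shows that it
agrees with the best least-squares fit to first order in the residual, and
bounds its distance from any trial. That bound guarantees that the canonical
g-tensor itself has $\operatorname{sign}\det\mb{g}=s$ when $\eta\le1/5$. For
larger $\eta$ we have not proved this equality, and it should be checked by
evaluating the determinant. None of the statements (a)--(d) depends on it.

\section{The limit of unambiguity}
\label{sec:limit}

Parts (a), (b) and (d) show that an unambiguous rule exists on the set $\eta<r$
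if and only if $r\le r_S$. The permitted residual is not small. Relative to
$\|\sd{S}\|=S+1$, the threshold is 60\% for $S=3/2$, 59\% for $S=7/2$ and 46\%
for $S=15/2$.

The least-squares threshold is determined almost as closely. Let $\rho_S$ be the
largest number such that an unambiguous rule exists for all multiplets that
admit a trial with $\rho<\rho_S$. Part (a) and eq~\eqref{eq:rho-example} give
\begin{equation}
  \min\big(S^2,\,4S-2\big)\le\rho_S^2\le4\nu\Big(1-\sqrt{1-2S/\nu}\,\Big)
  =4S+O(1/S).
\end{equation}
The relative error $\rho_S/\sqrt{3\nu}$ thus lies between 30.8\% and 34.1\% for
$S=7/2$, and between 16.5\% and 17.3\% for $S=15/2$. These are worst-case
thresholds over all matrices that satisfy assumptions 1 and 2. An individual
multiplet beyond them may still be regular, in which case part (b) applies.

The cubic quartet illustrates the theorem. Define three real matrices
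$\tau_u=\cos(2\pi u/3)\,\sigma_3+\sin(2\pi u/3)\,\sigma_1$. They square to one
and sum to zero, and $\tau_u\tau_v+\tau_v\tau_u=-1$ for $u\ne v$. On
$\mathbb{C}^4=\mathbb{C}^2\otimes\mathbb{C}^2$ put ($u$ is not summed)
\begin{equation}
  \label{eq:quartet}
  \mb{F}_u=\sigma_u\otimes\big(\tau_u-\tfrac12\big),\qquad
  \mb{Z}_u=\mb{X}_u=\sigma_u\otimes(b\tau_u-a),\qquad a^2+b^2=\tfrac54,
\end{equation}
with $a\ge0$ and $b>0$. The relations for $\tau_u$ give
$[\mb{F}_1,\mb{F}_2]=i\mb{F}_3$ and its cyclic permutations, and $\mb{F}_3$ has
the eigenvalues $\pm\frac12,\pm\frac32$. Thus $\vec{\mb{F}}$ is a fictitious
spin $3/2$. Each $\mb{X}_u$ is a combination of $\mb{F}_u$ and $\mb{F}_u^3$,
which is the usual form for a $\Gamma_8$ level. All these matrices are odd under
complex conjugation followed by $-i\sigma_2\otimes\mb{1}$, which serves as
$\mc{K}$.

The three operators $\sigma_u\otimes\sigma_u$ that occur in $\sd{X}$ commute.
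Their joint eigenvalues are $(-1,-1,-1)$ and the permutations of $(-1,1,1)$.
Therefore, for $t=1$, the eigenvalues are
\begin{equation}
  \label{eq:quartet-spec}
  \sd{X}:\quad 3a,\quad -a\pm2b;\qquad\quad
  \sd{R}:\quad 3\big(a-\tfrac12\big),\quad -\big(a-\tfrac12\big)\pm2(b-1),
\end{equation}
with multiplicities 2, 3 and 3. For $0<a<1$ we have $|a-\frac12|<\frac12$ and
$|b-1|<\frac12$, so $\varepsilon<3/2$. In this interval $\mc{N}$ is the level
$-a-2b$, whose eigenvectors do not depend on $a$. Consequently
\begin{equation}
  \mb{F}^\mr{c}_u=\mb{F}_u,\qquad
  \mb{g}=\tfrac25(a+2b)\,\mb{1},\qquad
  -i\Tr\big([\mb{Z}_1,\mb{Z}_2]\mb{Z}_3\big)=4a(3b^2-2a^2).
\end{equation}
The g-values are positive throughout, whereas the commutator trace is negative
for $\sqrt3/2<a<1$. At $a=0$ the threshold is reached and no unambiguous
fictitious spin space exists (Appendix~\ref{app:sharp}).

The complete procedure for a general multiplet is as follows:
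\begin{enumerate}
  \item Calculate $\mb{Z}_u$ in any orthonormal basis, without adapting it to
  time reversal, and normalize it by eq~\eqref{eq:X}.
  \item Diagonalize the $2m\times2m$ matrix $\sd{X}$ to obtain $s$ and $\mc{N}$.
  \item Obtain $\mb{T}$ from eqs~\eqref{eq:minors} and~\eqref{eq:T}, or from the
  linear equations $\mb{Y}(\xi)\mb{T}\chi(\xi)\equiv0$.
  \item Form $\mb{U}$ and $\mb{F}^\mr{c}_u$ by eq~\eqref{eq:U}.
  \item Calculate the tensors by eq~\eqref{eq:g} and their principal axes by
  eq~\eqref{eq:svd}.
\end{enumerate}

\begin{appendices}

\section{}
\label{app:pencil}

{\bf Theorem:} Let $\mc{N}\subset\mathbb{C}^2\otimes\mathbb{C}^m$ have dimension
$m-1$ and contain no product vector. Then the matrix $\mb{T}$ in
eq~\eqref{eq:T} is invertible, and its multiples are the only matrices
$\mb{T}'$ for which
\begin{equation}
  \label{eq:char}
  \xi\otimes\mb{T}'\chi(\xi)\perp\mc{N}\quad\text{for all }\xi\in\mathbb{C}^2 .
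\end{equation}

\noindent{\bf Proof:} By definition, $\mb{Y}(\xi)\phi=0$ means
$\xi\otimes\phi\perp\mc{N}$. Suppose that the rows of $\mb{Y}(\xi)$ were
dependent for some $\xi\ne0$. Then a nonzero $w\in\mc{N}$ would be orthogonal to
$\xi\otimes\mathbb{C}^m$. Such a vector lies in $\xi^\perp\otimes\mathbb{C}^m$
and is a product vector, which is excluded. Hence $\mb{Y}(\xi)$ has rank $m-1$.
By Cramer's rule, $\psi(\xi)$ is nonzero and spans its kernel for every
$\xi\ne0$.

Let $\psi'$ be any nonzero vector of homogeneous polynomials of a common degree
with $\mb{Y}\psi'=0$. Then $\psi'=f\psi$ for a rational function $f$. In lowest
terms, the denominator of $f$ is homogeneous and divides every $\psi_k$. A
nonconstant homogeneous polynomial in two variables vanishes at some $\xi\ne0$,
and $\psi$ does not, so $f$ is a polynomial. Thus $\psi'$ has degree at least
$m-1$, and at this degree it is a constant multiple of $\psi$. This proves the
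statement about eq~\eqref{eq:char}.

It remains to prove invertibility. Write
$\mb{Y}=\xi_1\mb{Y}_1+\xi_2\mb{Y}_2$ and
$\psi=\sum_{j=0}^{m-1}p_j\,\xi_1^{m-1-j}\xi_2^j$. The identity $\mb{Y}\psi=0$
reads
\begin{equation}
  \mb{Y}_1p_0=0,\qquad
  \mb{Y}_2p_{j-1}=-\mb{Y}_1p_j\quad(1\le j\le m-1),\qquad
  \mb{Y}_2p_{m-1}=0 .
\end{equation}
Let $\mc{V}$ be the span of the vectors $p_j$, which is the range of $\mb{T}$,
and let $d=\dim\mc{V}$. These equations show that
$\mb{Y}_2\mc{V}\subset\mb{Y}_1\mc{V}$. Because $p_0$ spans the kernel of
$\mb{Y}_1$, the space $\mb{Y}_1\mc{V}$ has dimension $d-1$. The restriction of
$\mb{Y}(\xi)$ to $\mc{V}$ is therefore a $(d-1)\times d$ matrix, linear in
$\xi$, with a one-dimensional kernel. Its signed minors form a nonzero
polynomial null vector of degree $d-1$ (a constant vector if $d=1$). By the
preceding paragraph $d-1\ge m-1$, so $d=m$. QED.

\section{}
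\label{app:radius}

{\bf Theorem:} If a trial satisfies $\varepsilon<r_S$ or
$\rho<\min(S,\sqrt{4S-2}\,)$, then the multiplet is regular and $s=t$.

\noindent{\bf Proof:} Regularity and $s$ do not depend on the basis, so we may
take $\mb{F}_u=\mb{S}_u$. Put $\mb{E}=\sd{R}$ and consider the path
\begin{equation}
  \mb{A}(x)=\sd{S}+x\mb{E}=m\mb{P}-(S+1)+x\mb{E},\qquad 0\le x\le1,
\end{equation}
which ends at $\mb{A}(1)=t\,\sd{X}$. Let $d_k$ be the shift of the $k$th ordered
eigenvalue from its value at $x=0$. The inequalities of Weyl and of Hoffman and
Wielandt\cite{Bhatia} give, respectively,
\begin{equation}
  |d_k|\le\|\mb{E}\|=\varepsilon,\qquad
  \sum_k d_k^2\le\|\mb{E}\|_\mr{F}^2=2\rho^2 .
\end{equation}
Under either hypothesis $|d_k|+|d_l|<2S$ for $k\ne l$. At $x=0$ the eigenvalues
numbered $m-1$, $m$ and $m+1$ are $-(S+1)$, $S$ and $S$. The sum of the last two
thus remains positive, which gives $s=t$. The gap between the first two remains
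open, so the projector $\mb{\Lambda}(x)$ onto the lowest $m-1$ eigenvectors is
continuous in $x$.

We must exclude product vectors from the range of $\mb{\Lambda}(1)$. For unit
vectors $\xi$ and $\phi$, the expectation value of $\sd{S}$ in $\xi\otimes\phi$
equals $\langle\phi|\vec n\cdot\vec{\mb{S}}|\phi\rangle\ge-S$, where
$\vec n=\langle\xi|\vec\sigma|\xi\rangle$ is a unit vector.
Equation~\eqref{eq:P} then gives
\begin{equation}
  \label{eq:weight}
  \langle\xi\otimes\phi|\mb{P}|\xi\otimes\phi\rangle\ge\frac1m .
\end{equation}
Since $\mb{\Lambda}$ commutes with $\mb{A}(x)$, we have
$m(\mb{1}-\mb{\Lambda})\mb{P}\mb{\Lambda}=-x(\mb{1}-\mb{\Lambda})\mb{E}\mb{\Lambda}$.
Multiplying each side from the left by its adjoint yields
\begin{equation}
  \label{eq:key}
  \mb{C}-\mb{C}^2=\frac{x^2}{m^2}\,
  \mb{\Lambda}\mb{E}(\mb{1}-\mb{\Lambda})\mb{E}\mb{\Lambda},
  \qquad \mb{C}=\mb{\Lambda}\mb{P}\mb{\Lambda}.
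\end{equation}
The eigenvalues $\gamma_1\ge\gamma_2\ge\dots$ of $\mb{C}$ lie in $[0,1]$, are
continuous in $x$, and vanish at $x=0$.

Under the first hypothesis $\varepsilon^2<m-1$, and eq~\eqref{eq:key} implies
\begin{equation}
  \label{eq:gamma}
  \gamma_1(1-\gamma_1)\le\frac{\varepsilon^2}{m^2}<\frac1m\Big(1-\frac1m\Big).
\end{equation}
Hence $\gamma_1$ never equals $1/m$, and by continuity $\gamma_1<1/m$ at $x=1$.
By eq~\eqref{eq:weight}, $\mc{N}$ contains no product vector.

Under the second hypothesis $\rho^2<2m-4$. The two off-diagonal blocks of
$\mb{E}$ have equal norms, so
$\|(\mb{1}-\mb{\Lambda})\mb{E}\mb{\Lambda}\|_\mr{F}^2\le\rho^2$. For
$y=\gamma_1+\gamma_2$ the trace of eq~\eqref{eq:key} gives
\begin{equation}
  y(1-y)\le\sum_k\gamma_k(1-\gamma_k)\le\frac{\rho^2}{m^2}
  <\frac2m\Big(1-\frac2m\Big).
\end{equation}
By continuity $y<2/m$ at $x=1$. The antiunitary operator
$\mc{K}_{1/2}\otimes\mc{K}$ commutes with $\sd{X}$ and therefore preserves
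$\mc{N}$. If $\mc{N}$ contained $\xi\otimes\phi$, it would also contain
$\mc{K}_{1/2}\xi\otimes\mc{K}\phi$. These vectors are orthogonal, because
$\mc{K}_{1/2}\xi\perp\xi$. The expectation values of $\mb{C}$ in two orthonormal
vectors sum to at most $y$, so eq~\eqref{eq:weight} would give $y\ge2/m$, a
contradiction. QED.

\section{}
\label{app:cov}

{\bf Theorem:} Part (b) of the theorem in section~\ref{sec:principal} holds.
Moreover, the overall phase of $\mb{U}$ can be chosen so that
$\mc{K}\mb{U}=\mb{U}\mc{K}_S$.

\noindent{\bf Proof:} The first two conditions of regularity are open. So is the
third, because the normalized product vectors form a compact set. Near a regular
multiplet, $\mb{G}^{-1/2}$ and the spectral projector onto $\mc{N}$ are
real-analytic. Applying this projector to fixed vectors gives a local analytic
basis $w_j$. Equations~\eqref{eq:minors}--\eqref{eq:U} then involve only
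polynomials and the inverse square root of a positive definite matrix. This
proves analyticity.

Let $\mb{O}$ in eq~\eqref{eq:rule} be proper, and choose $\mb{W}\in\mr{SU}(2)$
with $\mb{W}\sigma_v\mb{W}^\dagger=O_{uv}\sigma_u$. Its spin-$S$ rotation matrix
$\mb{D}$ satisfies
\begin{equation}
  \chi(\mb{W}\xi)=\mb{D}\chi(\xi),\qquad
  \mb{D}^\dagger\mb{S}_u\mb{D}=O_{uv}\mb{S}_v .
\end{equation}
From $\mb{G}'=\mb{O}\mb{G}\mb{O}^\mathsf{T}$ we obtain
$\mb{X}'_u=O_{uv}\mb{V}\mb{X}_v\mb{V}^\dagger$. The matrix $\sd{X}$ is thus
conjugated by $\mb{W}\otimes\mb{V}$, so that $s'=s$ and
$\mc{N}'=(\mb{W}\otimes\mb{V})\mc{N}$. It follows that
$\mb{V}\mb{T}\mb{D}^\dagger$ satisfies eq~\eqref{eq:char} for $\mc{N}'$. By
Appendix~\ref{app:pencil} and eq~\eqref{eq:U},
\begin{equation}
  \label{eq:Ucov}
  \mb{U}'=e^{i\alpha}\,\mb{V}\mb{U}\mb{D}^\dagger,\qquad\alpha\in\mathbb{R},
\end{equation}
which gives eq~\eqref{eq:cov}. For $\mb{O}=-\mb{1}$ and $\mb{V}=\mb{1}$, both
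$s$ and $\vec{\mb{X}}$ change sign, so $\mb{A}$ and $\mb{F}^\mr{c}_u$ are
unchanged. This proves eq~\eqref{eq:cov} for all of O$(3)$.

Equation~\eqref{eq:chi} gives $\chi(\mc{K}_{1/2}\xi)=\mc{K}_S\chi(\xi)$, and
$\mc{K}_{1/2}\otimes\mc{K}$ preserves $\mc{N}$. The linear map
$\mc{K}\mb{T}\mc{K}_S^{-1}$ therefore satisfies eq~\eqref{eq:char} and is a
multiple of $\mb{T}$. Hence $\mc{K}\mb{U}\mc{K}_S^{-1}=e^{i\beta}\mb{U}$.
Replacing $\mb{U}$ by $e^{i\beta/2}\mb{U}$ gives
$\mc{K}\mb{U}=\mb{U}\mc{K}_S$, and thus
$\mc{K}\mb{F}^\mr{c}_u\mc{K}^{-1}=-\mb{F}^\mr{c}_u$.

Finally, a linear multiplet has $\eta=0$, so $s\vec{\mb{X}}$ is a fictitious
spin by Appendix~\ref{app:radius}. In the basis where it equals
$\vec{\mb{S}}$, the unit matrix satisfies eq~\eqref{eq:char}. Therefore
$\mb{F}^\mr{c}_u=s\mb{X}_u$, and eq~\eqref{eq:g} gives $\mb{g}=s\mb{G}^{1/2}$.
QED.

\section{}
\label{app:sign}

{\bf Theorem:} For every trial with $\varepsilon<r_S$, the number
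$\delta=\rho^2/(2\nu)$ is smaller than one, and the g-tensor of the trial
satisfies
\begin{equation}
  \operatorname{sign}\det\mb{g}=s,\qquad
  (1-\delta)\sqrt{G_i}\le|g_i|\le\sqrt{G_i},
\end{equation}
where the eigenvalues $G_i$ of $\mb{G}$ and the values $|g_i|$ are ordered alike.

\noindent{\bf Proof:} We have $r_S^2\le\frac23S(S+1)$ for all $S\ge3/2$.
Equation~\eqref{eq:norms} then gives $\rho^2<mr_S^2\le2\nu$. By
Appendix~\ref{app:radius} $t=s$, so
\begin{equation}
  \mb{g}=s\,\mb{G}^{1/2}\mb{J},\qquad J_{uv}=\nu^{-1}\Tr(s\mb{X}_u\mb{F}_v).
\end{equation}
For a unit vector $\vec n$, both $\vec n\cdot\vec{\mb{X}}$ and
$\vec n\cdot\vec{\mb{F}}$ have Frobenius norm $\sqrt\nu$. Hence $\|\mb{J}\|\le1$
by the Cauchy--Schwarz inequality, and
\begin{equation}
  \label{eq:J}
  n_uJ_{uv}n_v=1-\frac{\|\vec n\cdot\vec{\mb{R}}\|_\mr{F}^2}{2\nu}\ge1-\delta>0 .
\end{equation}
The real eigenvalues of $\mb{J}$ are therefore positive. The others occur in
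conjugate pairs, so $\det\mb{J}>0$. The singular values of $\mb{J}$ lie in
$[1-\delta,1]$, and the bounds on $|g_i|$ follow from the minimax principle.
QED.

\section{}
\label{app:sharp}

{\bf Theorem:} For every $S\ge3/2$ there is a multiplet with $\eta=r_S$ for
which no fictitious spin space is compatible with eq~\eqref{eq:rule}.

\noindent{\bf Proof:} It suffices to find such a multiplet together with a trial
having $\varepsilon=r_S$, since $\eta<r_S$ would contradict
Appendices~\ref{app:radius} and~\ref{app:cov}. We set the ZFS and hyperfine
terms to zero, so the argument also covers rules that make use of them. All
matrices $\mb{V}$ below commute with $\mc{K}$, so it also covers rules that admit
only bases adapted to time reversal.

{\bf The case $S\ge2$:} The nonzero elements of $\mb{S}_1+i\mb{S}_2$ are
$a_j=\sqrt{j(m-j)}$ in the positions $(j,j+1)$, and $\sum_j a_j^2=2\nu$. Let
$\mb{Z}_3=\mb{S}_3$, and let $\mb{Z}_1+i\mb{Z}_2$ have in the same positions the
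elements
\begin{equation}
  b_1=b_{m-1}=0,\qquad b_j=\kappa a_j\quad(1<j<m-1),\qquad
  \kappa=\big(1-2S/\nu\big)^{-1/2}.
\end{equation}
These matrices are odd under $\mc{K}=\mc{K}_S$, because the numbers
$b_j=b_{m-j}$ are real. Moreover $\sum_jb_j^2=2\nu$, so $\mb{G}=\mb{1}$. For the
trial $t=1$, $\vec{\mb{F}}=\vec{\mb{S}}$ we have $\mb{R}_3=0$ and
$\varepsilon=\|\mb{R}_1+i\mb{R}_2\|=\max_j|b_j-a_j|$. For $m\ge5$ the inner
elements obey
\begin{equation}
  (\kappa-1)a_j\le\frac{\kappa^2-1}{2}\cdot\frac m2=\frac{3m}{m^2+m-12}<1,
\end{equation}
and therefore $\varepsilon=a_1=\sqrt{2S}$. The least-squares error is
\begin{equation}
  \label{eq:rho-example}
  \rho^2=\sum_j(b_j-a_j)^2=4\nu\big(1-\kappa^{-1}\big).
\end{equation}

The matrix $\mb{\Omega}=\mr{diag}(1,0,\dots,0,-1)$ commutes with every
$\mb{Z}_u$. By eq~\eqref{eq:rule}, the space $\mc{L}$ must be invariant under
conjugation by $\mb{V}=\exp(i\theta\mb{\Omega})$ for all real $\theta$. Let
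$\vec{\mb{F}}$ now be a fictitious spin that spans $\mc{L}$. The conjugations
act on $\mc{L}$ as a one-parameter group of rotations, so there is a real vector
$\vec v$ for which $\mb{\Omega}-\vec v\cdot\vec{\mb{F}}$ commutes with every
$\mb{F}_u$. By Schur's lemma this difference is a multiple of the identity. Then
$\mb{\Omega}$ has either one or $m$ distinct eigenvalues, whereas in fact it has
three. This contradiction and eq~\eqref{eq:rho-example} hold for $m=4$ as well.

{\bf The case $S=3/2$:} Take eq~\eqref{eq:quartet} with $a=0$ and
$b=\sqrt5/2$. By eq~\eqref{eq:quartet-spec}, $\varepsilon=3/2$. Conjugation by
each of the matrices
\begin{equation}
  \mb{V}_1=i\sigma_1\otimes\mb{1},\qquad
  \mb{V}_2=i\sigma_2\otimes\mb{1},\qquad
  \mb{V}_3=\mb{1}\otimes i\sigma_2
\end{equation}
changes only the signs of the matrices $\mb{Z}_u$. By eq~\eqref{eq:rule} it must
preserve $\mc{L}$. Since it preserves commutators, it acts on $\mc{L}$ as a
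proper rotation. The matrices $\mb{V}_k$ square to $-\mb{1}$ and commute up to a
sign, so the three rotations commute and square to one. None of the seven
nonempty products of distinct $\mb{V}_k$ is a multiple of the identity. By
Schur's lemma the rotations therefore generate a group of order eight. However,
commuting rotations that square to one are simultaneously diagonalizable, and
SO$(3)$ contains only four diagonal matrices. This is a contradiction. QED.

\section{}
\label{app:accuracy}

{\bf Theorem:} For a trial $\mb{F}_u=\mb{U}_0\mb{S}_u\mb{U}_0^\dagger$ with
$\varepsilon<r_S$, the phase of the canonical matrix $\mb{U}$ can be chosen so
that
\begin{equation}
  \label{eq:accuracy}
  \frac1m\|\mb{U}-\mb{U}_0\|_\mr{F}^2\le\frac{2(S+1)}{S}\,\varepsilon^2 .
\end{equation}
If $\varepsilon\le1/5$, the canonical g-tensor has
$\operatorname{sign}\det\mb{g}=s$. Furthermore, at fixed $S$,
$\mb{F}^\mr{c}_u=\mb{F}_u+i[\mb{\Theta},\mb{F}_u]+O(\varepsilon^2)$, where the
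Hermitian matrix $\mb{\Theta}$ minimizes
$\sum_u\|\mb{R}_u-i[\mb{\Theta},\mb{F}_u]\|_\mr{F}^2$.

\noindent{\bf Proof:} Take $\mb{U}_0=\mb{1}$ and put $\mb{Q}=\mb{1}-\mb{P}$. The
partial trace of $\mb{P}$ over $\mathbb{C}^2$ is $(m+1)/m$ times the identity.
For any $m\times m$ matrix $\mb{\Delta}$ it follows that
$\|\mb{\Delta}\mb{P}\|_\mr{F}^2=\|\mb{P}\mb{\Delta}\|_\mr{F}^2
=\frac{m+1}{m}\|\mb{\Delta}\|_\mr{F}^2$, where the last norm is taken on
$\mathbb{C}^m$. The two blocks of
$[\mb{P},\mb{\Delta}]=\mb{P}\mb{\Delta}\mb{Q}-\mb{Q}\mb{\Delta}\mb{P}$ thus have
equal Frobenius norms, and eq~\eqref{eq:P} gives
\begin{equation}
  \label{eq:dirichlet}
  m^2\|\mb{Q}\mb{\Delta}\mb{P}\|_\mr{F}^2
  =\sum_u\|[\mb{S}_u,\mb{\Delta}]\|_\mr{F}^2
  \ge2\,\big\|\mb{\Delta}-m^{-1}(\Tr\mb{\Delta})\mb{1}\big\|_\mr{F}^2 .
\end{equation}
The inequality holds because $[\mb{S}_u,[\mb{S}_u,\,\cdot\,]]$ has the
eigenvalue $k(k+1)$ on tensor operators of rank $k$.

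The range of $\mb{T}\mb{P}$ is orthogonal to $\mc{N}$. The projectors $\mb{P}$
and $\mb{1}-\mb{\Lambda}$ have equal rank, so
$\|\mb{Q}(\mb{1}-\mb{\Lambda})\|^2=\|\mb{\Lambda}\mb{P}\|^2=\gamma_1$.
Equation~\eqref{eq:gamma} and $\gamma_1<1/m$ give
$\gamma_1\le\varepsilon^2/[m(m-1)]$. Therefore
\begin{equation}
  m^2\|\mb{Q}\mb{T}\mb{P}\|_\mr{F}^2\le m^2\gamma_1\|\mb{T}\mb{P}\|_\mr{F}^2
  \le\frac{S+1}{S}\,\varepsilon^2\|\mb{T}\|_\mr{F}^2 .
\end{equation}
Choose the phase so that $\Tr\mb{T}\ge0$. Let $\varphi\le\pi/2$ be the angle
between $\mb{T}$ and $\mb{1}$, measured with the real part of the trace inner
product. Equation~\eqref{eq:dirichlet} now gives
$2\sin^2\varphi\le\varepsilon^2(S+1)/S$. The polar factor $\mb{U}$ is the
unitary matrix closest to $\mb{T}$, so its angle with $\mb{T}$ is at most
$\varphi$, and its angle with $\mb{1}$ is at most $2\varphi$. Hence
$\|\mb{U}-\mb{1}\|_\mr{F}^2\le4m\sin^2\varphi$, which proves
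eq~\eqref{eq:accuracy}.

For $\varepsilon\le1/5$ and any unit vector $\vec n$ we obtain
\begin{equation}
  \|n_u(s\mb{X}_u-\mb{F}^\mr{c}_u)\|_\mr{F}
  \le\sqrt m\,\varepsilon+2S\|\mb{U}-\mb{1}\|_\mr{F}
  \le\big(\sqrt{4/5}+\sqrt{24}\,\big)\varepsilon\sqrt\nu<\sqrt{2\nu}.
\end{equation}
The equality in eq~\eqref{eq:J}, applied to the canonical spin, then gives
$\det\mb{J}>0$ as before.

For the last statement, analyticity allows us to write
$\mb{T}=\mb{1}+\mb{\Delta}+O(\varepsilon^2)$ with $\mb{\Delta}$ linear in
$\vec{\mb{R}}$. Then $\mb{U}=\mb{1}+i\mb{\Theta}+O(\varepsilon^2)$, where
$i\mb{\Theta}$ is the anti-Hermitian part of $\mb{\Delta}$. First-order
perturbation theory for the upper level gives
$m\mb{Q}\mb{\Delta}\mb{P}=\mb{Q}\mb{E}\mb{P}$. Multiply this equation by
$m\mb{P}\mb{\Xi}\mb{Q}$, with $\mb{\Xi}$ any Hermitian $m\times m$ matrix, and
take the imaginary part of the trace. The polarized form of the identity in
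eq~\eqref{eq:dirichlet} evaluates the left-hand side, and we get
\begin{equation}
  \Tr\big(i[\mb{\Xi},\mb{S}_u]\;i[\mb{\Theta},\mb{S}_u]\big)
  =\frac{m}{2i}\Tr\big([\mb{P},\mb{\Xi}]\,\mb{E}\big)
  =\Tr\big(i[\mb{\Xi},\mb{S}_u]\,\mb{R}_u\big).
\end{equation}
These are the normal equations of the stated least-squares problem. QED.

\section{}
\label{app:axis}

{\bf Theorem:} Consider a rule with the following property: whenever the largest
eigenvalue of $\mb{G}$ is nondegenerate, with eigenvector $\vec n$, the space
$\mc{L}$ contains a nonzero element that commutes with
$\vec n\cdot\vec{\mb{Z}}$. If the rule assigns to $\vec{\mb{Z}}=\vec{\mb{S}}$
the span $\mc{L}_0$ of the matrices $\mb{S}_u$, then it is not continuous on any
neighborhood of this multiplet.

\noindent{\bf Proof:} Assume continuity, and take
$\mb{Z}_u=\mb{S}_u+q\mb{S}_u^3$ with small $q\ne0$. By cubic symmetry $\mb{G}$
is a multiple of the identity. For any unit vector $\vec n$ and $h>0$, the
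multiplet $(\delta_{uv}+hn_un_v)\mb{Z}_v$ has the main axis $\vec n$. Letting
$h\to0$, we find that for every $\vec n$ the space $\mc{L}$ assigned to
$\vec{\mb{Z}}$ contains an element that commutes with
$\vec n\cdot\vec{\mb{Z}}$ and has the eigenvalues $-S,\dots,S$.

For small $q$ the matrix $\mb{Z}_3$ is diagonal and nondegenerate. The element
that commutes with it is therefore obtained by permuting the diagonal of
$\mb{S}_3$. There are finitely many such matrices, and only $\pm\mb{S}_3$ lie in
$\mc{L}_0$. Since $\mc{L}\to\mc{L}_0$ as $q\to0$, we have $\mb{S}_3\in\mc{L}$
for small $q$. The same argument applies to the other two axes, so
$\mc{L}=\mc{L}_0$.

Now let $\vec n=(1,1,0)/\sqrt2$. Some nonzero $\vec v\cdot\vec{\mb{S}}$ must
commute with $\vec n\cdot\vec{\mb{Z}}$, and hence with its components of rank
one and three separately. The component of rank one forces $\vec v$ to be
parallel to $\vec n$. The component of rank three is a nonzero multiple of the
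operator equivalent of $x^3+y^3-\frac35(x^2+y^2+z^2)(x+y)$, and for $S\ge3/2$
harmonic cubics correspond one-to-one to their operator equivalents. This
polynomial is not invariant under rotations about $\vec n$, which is a
contradiction. QED.

\end{appendices}

\end{document}
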